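\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\ash}{arsinh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Infinite-horizon stability of model predictive path integral control\\
with finitely many samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

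\begin{abstract}
We study whether model predictive path integral (MPPI) control with a fixed
finite number of samples keeps a plant bounded for all time. We prove that the
standard scheme diverges almost surely on every stabilizable linear plant with
an exponentially unstable mode, whatever the cost and the number of samples.
For a chain of $n$ integrators with the Riccati terminal cost we give a complete
answer: two samples keep all moments bounded if $n\le2$, and no finite number of
samples prevents divergence if $n\ge3$. We also prove that making the sampling
variance and the temperature proportional to the current cost gives global
exponential stability in the mean-square sense. This holds for all stabilizable
linear plants and for a class of nonlinear plants with nonconvex costs.
\end{abstract}

\section{Introduction}

Controllers that plan by random simulation are widely used in autonomous
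driving, flight and legged locomotion. They need no derivatives of the model,
they accept nonconvex and nonsmooth costs, and their simulations run in
parallel. A leading example is model predictive path integral (MPPI) control
\cite{WAT17,WDG18}. At every time step it perturbs a stored input plan by $N$
Gaussian samples and averages the perturbed plans with Gibbs weights. It then
applies the first input of the result and keeps the rest for the next step.

There is a growing theory of this update as an optimization method
\cite{YPH24,HMDR25,FSW26,FB26}. Stability of the feedback loop is a different
question, which the survey \cite{Hon25} lists as open. Several recent papers
give guarantees on a finite time interval, or in the limit $N\to\infty$. A
controller, however, has a fixed budget $N$ and may run indefinitely. We ask
whether the state then stays bounded for all time. Our contributions are as
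follows.

\begin{itemize}
\item[(i)] For stabilizable linear plants with spectral radius larger than one
the answer is no. The state grows exponentially with probability one, for every
cost and every $N$, even without process noise. With nondegenerate process
noise, the expected time to leave a ball is at most polynomial in $N$
(Theorem~\ref{th:unstable}).

\item[(ii)] Our main results concern chains of integrators. For the double
integrator with a quadratic cost and a restoring feedback, we find an explicit
constant $b$, which does not depend on $N$, the sampling variance or the
temperature. For every $N\ge2$, all moments stay bounded if $b>0$, and the loop
diverges if $b<0$ (Theorem~\ref{th:double}). Three or more integrators diverge
for every $N$ (Theorem~\ref{th:triple}). With the Riccati terminal cost, a chain
of $n$ integrators is therefore stabilized if and only if $n\le2$
(Corollary~\ref{cor:chain}). Two samples also stabilize energy-conserving plants
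of any dimension (Theorem~\ref{th:cons}).

\item[(iii)] The obstruction disappears if the sampling variance and the
temperature are proportional to the cost of the current plan. We prove global
mean-square exponential stability of this scheme, with a budget that depends on
neither the state nor the operating time (Theorem~\ref{th:scaled}).
\end{itemize}

The closest earlier results are the following. Yoon and Kim treat linear plants
with the Riccati terminal cost \cite{YK26a} and nonlinear plants \cite{YK26b}.
For large $N$ they give practical stability bounds that hold with prescribed
probability on a prescribed finite time interval. Lei, Ne\v{s}i\'c and Pu
\cite{LNP26} prove semi-global practical recurrence under input constraints,
again for large $N$. They point out that occasional inaccurate updates prevent a
direct extension of their estimate to infinite time. Ito, Honda and Wasa
\cite{IHW26} study the linear loop obtained for $N=\infty$. On an unstable
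plant, they show that it is unstable for small exploration and stable for large
exploration. By (i), the latter conclusion fails for every finite $N$. Pan et
al.\ \cite{PYZ26} prove an exponential lower bound on the number of samples
needed to find a good plan for an unstable plant. The preprint \cite{HP26}
stabilizes MPPI through the design of the warm start, whereas we keep the plain
shift throughout. To our knowledge, (i)--(iii) are the first results that decide
infinite-time stability of these schemes with finite $N$ on plants that are not
already stable.

Our proofs use several known ideas. Bounded inputs cannot globally stabilize an
exponentially unstable plant \cite{SSY94}, and saturated linear feedback cannot
globally stabilize three integrators \cite{Ful69,SY91}. MPPI has unbounded
inputs, but we show that these two mechanisms still operate. The drift criteria
of Section~\ref{sec:crit} are in the spirit of Lamperti \cite{Lam60}. Noise that
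is proportional to the remaining error, combined with Gibbs averaging, comes
from consensus-based optimization \cite{PTTM17,CCTT18}. Shrinking the variance
and the temperature of MPPI together appears in \cite{HMDR25}. For (iii) we also
use a descent estimate of the kind familiar in random search \cite{NS17}, and
the small-gain argument of time-distributed predictive control \cite{LNK20}. The
main new mechanism is a weak friction created by the Gibbs weights, which
decides the case of the double integrator.

Section~\ref{sec:schemes} describes the two schemes. Section~\ref{sec:est}
contains estimates for the standard one, and Section~\ref{sec:res} contains the
stability results. Examples are given in Section~\ref{sec:ex}.

The letters $c$ and $C$ denote positive constants that may change from line to
line. They may depend on the plant and on all parameters of the scheme, unless
we say otherwise. We write $|\cdot|$ for the Euclidean norm and
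$\jb{y}=(1+|y|^2)^{1/2}$.

\section{MPPI schemes: standard and cost-scaled}\label{sec:schemes}

In Section~\ref{sec:std} we recall the standard scheme and define stability. In
Section~\ref{sec:new} we introduce the cost-scaled scheme, and in
Section~\ref{sec:disc} we explain the results informally.

\subsection{Review of the standard scheme}\label{sec:std}

Consider the plant
\begin{equation}\label{plant}
x_{t+1}=F(x_t,u_t)+w_t,\qquad x_t\in\R^n,\quad u_t\in\R^m,
\end{equation}
where the $w_t$ are independent $\mathcal N(0,W)$ vectors. The covariance $W$
may be singular or zero. Fix a planning horizon $H\ge1$ and put $D=mH$. A plan
$U\in\R^D$ consists of blocks $\pi_0U,\dots,\pi_{H-1}U\in\R^m$. Its cost is
\[
J(x,U)=\sum_{k=0}^{H-1}\ell(\varphi_k,\pi_kU)+\ell_H(\varphi_H),\qquad
\varphi_0=x,\quad\varphi_{k+1}=F(\varphi_k,\pi_kU),
\]
where $F$, $\ell$ and $\ell_H$ are measurable and finite. Let $S$ be the shift
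that drops the first block and appends a zero block. Then $\|S\|\le1$ and
$S^H=0$.

Given $(x,U)$, a temperature $\lambda>0$ and independent samples
$\xi^1,\dots,\xi^N\sim\mathcal N(0,\sigma^2I_D)$ with $\sigma>0$, the MPPI update
is
\begin{equation}\label{update}
\delta=\sum_{i=1}^N\omega^i\xi^i,\qquad
\omega^i=\frac{e^{-J(x,U+\xi^i)/\lambda}}{\sum_{j=1}^Ne^{-J(x,U+\xi^j)/\lambda}}.
\end{equation}
The \emph{standard scheme} computes $\delta_t$ at $(x_t,U_t)$ from fresh samples
$\xi^i_t$, independent of the process noise, and sets
\begin{equation}\label{loop}
u_t=\pi_0(U_t+\delta_t),\qquad U_{t+1}=S(U_t+\delta_t).
\end{equation}
A sampling covariance $I_H\otimes\Sigma$ with $\Sigma\succ0$ reduces to this case
by a linear change of the input. The initial condition $(x_0,U_0)$ is
deterministic. We write $\PP_t$ and $\E_t$ for conditioning on all samples and
disturbances before time $t$.

We call the loop \emph{stable} if, for every initial condition,
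\[
\sup_{t\ge0}\E|x_t|^k<\infty\qquad\text{for all }k\ge1 .
\]
We call it \emph{divergent} if, for every initial condition and every $r>0$,
\[
\frac1T\,\#\{t<T:\ |x_t|\le r\}\to0\qquad\text{a.s. as }T\to\infty .
\]
A divergent loop has no stationary law, and its long-run average of $|x_t|^2$ is
a.s.\ infinite.

For a linear plant $F(x,u)=Ax+Bu$, a \emph{quadratic cost} is
\begin{equation}\label{quad}
J(x,U)=\sum_{k=0}^{H}\varphi_k^\top Q_k\varphi_k
+\sum_{k=0}^{H-1}(\pi_kU)^\top R\,\pi_kU,\qquad Q_k,R\succeq0 .
\end{equation}
Let $(A,B)$ be stabilizable and $Q,R\succ0$. The \emph{Riccati cost} has $Q_k=Q$
for $k<H$ and $Q_H=P$, where $P\succ0$ solves
\begin{equation}\label{dare}
P=Q+A^\top PA-K^\top\tilde RK,\qquad
\tilde R=R+B^\top PB,\quad K=\tilde R^{-1}B^\top PA .
\end{equation}
It is classical that $A-BK$ has spectral radius less than one. Completing
squares gives
\begin{equation}\label{square}
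J(x,U)=x^\top Px+\sum_{k=0}^{H-1}
(\pi_kU+K\varphi_k)^\top\tilde R\,(\pi_kU+K\varphi_k).
\end{equation}

\subsection{The cost-scaled scheme}\label{sec:new}

Fix $\sigma_0,\lambda_0>0$ and an integer $L\ge1$. At time $t$ start from
$U=U_t$, and repeat $L$ times the replacement $U\leftarrow U+\delta$. Each time,
$\delta$ is given by \eqref{update} with fresh samples and with
\begin{equation}\label{scaling}
\sigma^2=\sigma_0^2\,J(x_t,U),\qquad \lambda=\lambda_0\,J(x_t,U).
\end{equation}
If $J(x_t,U)=0$, we put $\delta=0$. Call the resulting plan $U_t'$, and set
$u_t=\pi_0U_t'$ and $U_{t+1}=SU'_t$. This \emph{cost-scaled scheme} needs one
extra simulation per update. It uses no derivatives and no stabilizing feedback
law.

\subsection{Discussion}\label{sec:disc}

For a quadratic cost, the limit of \eqref{update} as $N\to\infty$ is the mean of
a Gaussian law, namely
\begin{equation}\label{inf}
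\delta^\infty=-\big(\nabla_U^2J+\lambda\sigma^{-2}I\big)^{-1}\nabla_UJ(x,U).
\end{equation}
Suppose that $\nabla^2_UJ\succ0$. As $\lambda/\sigma^2\to0$, the plan
$U+\delta^\infty$ tends to the minimizer of $J(x,\cdot)$. So if exact
minimization is stabilizing, the linear loop with $N=\infty$ is exponentially
stable for small $\lambda/\sigma^2$ (cf.\ \cite{YK26a,IHW26}).

For finite $N$ the update lies in the convex hull of the samples and cannot grow
with $|x|$. Far from the origin, almost all the weight goes to one sample, and
the mean update is a \emph{normalized} gradient step. For a double integrator
with position $p$ and velocity $v$, the resulting force is approximately
proportional to
\[
-a\sgn p-b\,v/|p|\qquad\text{when }|v|\ll|p|.
\]
The first term conserves energy. The second is present because the
normalization involves the whole plan. During a passage through $p=0$ at speed
$|v|$, it removes an energy of order $b|v|\log|v|$. Noise, time discretization
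and the delay caused by the warm start contribute only $O(|v|)$ on average per
oscillation. This is why the sign of $b$ decides stability and the value of $N$
does not.

\section{Estimates for the standard scheme}\label{sec:est}

In Section~\ref{sec:upd} we estimate the size and the mean of the update. In
Section~\ref{sec:crit} we prove criteria for stability and for divergence.

\subsection{Size and direction of the update}\label{sec:upd}

Let $M_t=\max_i|\xi^i_t|$. These variables are i.i.d.\ and have finite moments
of all orders. Since $|\delta_t|\le M_t$ and
$U_t=S^tU_0+\sum_{s=1}^tS^s\delta_{t-s}$, we have
\begin{equation}\label{Ubound}
|U_t|\le|U_0|\,I_{\{t<H\}}+\sum_{s=1}^{\min(t,H-1)}M_{t-s}.
\end{equation}
Thus all moments of $U_t$ and $u_t$ are bounded in $t$. In particular, the loop
is stable for every linear plant with spectral radius less than one.

Let $\gamma_N$ be the expected maximum of $N$ independent standard normal
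variables. It is positive for $N\ge2$. Let $m_N=\sigma^{-2}\E M_0^2$. Jensen's
inequality gives $e^{m_N/4}\le N2^{D/2}$, so
\begin{equation}\label{mN}
\gamma_N^2\le m_N\le2D+4\log N .
\end{equation}

\begin{assumption}\label{as:lin}
The plant is linear, $A$ is invertible and $(A,B)$ is controllable. The cost is
quadratic, $H\ge n$ and $N\ge2$.
\end{assumption}

This assumption is in force for the rest of Section~\ref{sec:est}. To remove the
delay caused by the stored plan, we introduce
\[
z_t=x_t+\sum_{j=0}^{H-1}A^{-1-j}B\pi_jU_t,\qquad
\Gamma=\sum_{j=0}^{H-1}A^{-j}B\pi_j .
\]
The map $\Gamma:\R^D\to\R^n$ is onto, $|z_t-x_t|\le C|U_t|$, and $(z_t,U_t)$ is a
Markov chain. Substituting \eqref{plant} and \eqref{loop}, we get
\begin{equation}\label{zrec}
z_{t+1}=Az_t+\eta_t,\qquad\eta_t=\Gamma\delta_t+w_t .
\end{equation}
The variables $Y_t=1+(1+\|\Gamma\|)M_t+|w_t|$ are i.i.d., have all moments, and
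dominate $1$, $M_t$ and $|\eta_t|$. Define the $D\times n$ matrix $G$ by
$Gx=\nabla_UJ(x,0)$, and put $\gamma=\sigma\gamma_N>0$.

\begin{lemma}\label{lem:dir}
If $Gz_t\ne0$, then
\begin{equation}\label{dir}
\Big|\E_t\delta_t+\gamma\frac{Gz_t}{|Gz_t|}\Big|
\le C\Big(\frac{1+|U_t|^2}{|Gz_t|}\Big)^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $t$ and put $g=Gz$. Since $J$ is a quadratic form and
$|z-x|\le C|U|$,
\[
J(x,U+\xi^i)=J(x,U)+g\cdot\xi^i+\rho^i,\qquad
|\rho^i|\le\bar\rho:=C(|U|^2+M^2).
\]
Let $i_*$ be the a.s.\ unique index minimizing $g\cdot\xi^i$. The components of a
sample along $g$ and orthogonal to $g$ are independent. Hence
$\E_t\xi^{i_*}=-\gamma g/|g|$.

For $i\ne i_*$ let $d=g\cdot(\xi^i-\xi^{i_*})>0$. Then
\[
\omega^i\le\min\{1,e^{-(d-2\bar\rho)/\lambda}\}
\le\Big(\frac{2\bar\rho+\lambda}{d}\Big)^{3/4}.
\]
The second inequality is clear if $d\le2\bar\rho+\lambda$. Otherwise it follows
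from $e^{-(d-2\bar\rho)/\lambda}\le\lambda/(d-2\bar\rho)
\le(2\bar\rho+\lambda)/d<1$. Therefore
\[
|\delta-\xi^{i_*}|\le2M\sum_{i\ne i_*}\omega^i
\le C(1+|U|^2)^{3/4}(1+M)^{5/2}\sum_{i\ne j}|g\cdot(\xi^i-\xi^j)|^{-3/4}.
\]
Each $g\cdot(\xi^i-\xi^j)$ is normal with variance $2\sigma^2|g|^2$, and a normal
variable has a finite absolute moment of order $-15/16$. H\"older's inequality
with exponents $5$ and $5/4$ gives \eqref{dir}.
\end{proof}

We call the time $t$ \emph{regular} if $|z_t|\ge\max\{1,|U_t|^6\}$. If $G$ is
injective, the right-hand side of \eqref{dir} is at most $C|z_t|^{-1/2}$ at
regular times.

\begin{remark}
Implementations often add an importance sampling correction proportional to
$U\cdot\xi^i$ to the cost of the $i$-th sample \cite{WDG18}. It can be absorbed
into $\rho^i$. So all our results for the standard scheme hold for this variant
too.
\end{remark}

\subsection{Criteria for stability and divergence}\label{sec:crit}

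\begin{lemma}\label{lem:01}
Suppose there is $z^*\in\R^n$ such that $\PP(|z_t|\to\infty)\ge1/2$ whenever
$|z_0-z^*|\le1$ and $|U_0|\le1$. Then the loop is divergent.
\end{lemma}

\begin{proof}
Fix $r>0$ and suppose that $|z_t|\le r$. Since $\Gamma$ is onto, there is $\xi^*$
with $A^H(Az_t+\Gamma\xi^*)=z^*$ and with $|\xi^*|$ bounded in terms of $r$.
Consider the event that all samples at time $t$ lie within $\epsilon$ of $\xi^*$,
and that all samples at times $t+1,\dots,t+H$ and the disturbances
$w_t,\dots,w_{t+H}$ lie within $\epsilon$ of $0$. Its conditional probability is
at least some $q=q(r,\epsilon)>0$.

Each update lies in the convex hull of its samples. So for small $\epsilon$,
\eqref{Ubound} and \eqref{zrec} give $|z_{t+H+1}-z^*|\le1$ and
$|U_{t+H+1}|\le1$ on this event. Thus $\PP_t(|z_s|\to\infty)\ge q/2$ whenever
$|z_t|\le r$. By L\'evy's zero--one law, these conditional probabilities converge
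a.s.\ to the indicator of $\{|z_s|\to\infty\}$. Consequently the event
$\{|z_t|\le r\text{ infinitely often}\}$ is null for each $r$, and
$|z_t|\to\infty$ a.s.

Now fix $r$ and $r'$. For all large $t$, the inequality $|x_t|\le r$ forces
$|U_t|>Hr'$, and hence $M_{t-s}>r'$ for some $1\le s<H$. By the strong law of
large numbers, the upper frequency of such $t$ is at most $H\PP(M_0>r')$. It
remains to let $r'\to\infty$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $V:\R^n\to[1,\infty)$ be continuous with $c|z|\le V(z)\le C\jb z^2$. Write
$V_t=V(z_t)$ and $\Delta_t=V_{t+1}-V_t$, and assume that
\begin{equation}\label{incr}
|\Delta_t|\le CV_t^{1/2}Y_t^2\qquad\text{for all }t.
\end{equation}
Assume also that there are $\varsigma\in\{1,-1\}$ and a function $\Theta$, with
$\Theta(z)\to\infty$ as $|z|\to\infty$, such that
\begin{equation}\label{drift}
\varsigma\,\E_t\Delta_t\le-\Theta(z_t)\qquad\text{at all regular times.}
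\end{equation}
Then the loop is stable if $\varsigma=1$, and divergent if $\varsigma=-1$.
\end{lemma}

\begin{proof}
Let $\varsigma=1$ and $k\ge2$. For $s\ge0$ and $y\ge1$ put
$f_s(y)=y^{k+2}/(y+s)^2$. Then
\[
f_s'(y)\ge kf_s(y)/y,\qquad |f_s''(y)|\le Cf_s(y)/y^2,\qquad
f_s(y)\le(1+3/y)f_{s+1}(y),
\]
with $C$ independent of $s$. The function $f_s(y)/y^2$ is nondecreasing. It grows
at most by the factor $(1+|\Delta|/y)^k$ when $y$ is replaced by $y+|\Delta|$.
Taylor's formula and \eqref{incr} therefore give
\[
\E_tf_s(V_{t+1})\le f_s(V_t)+f_s'(V_t)\E_t\Delta_t+Cf_s(V_t)/V_t .
\]
By \eqref{drift}, there is $r\ge1$ such that at regular times with $|z_t|\ge r$
the right-hand side is at most $(1-3/V_t)f_s(V_t)\le f_{s+1}(V_t)$.

At all other times, $|z_t|\le r+|U_t|^6$. There we use
$f_s(y)\le y^{k+2}/(1+s)^2$ and $V_{t+1}\le CV_tY_t^2$. In either case,
\[
\E_tf_s(V_{t+1})\le f_{s+1}(V_t)+C(1+|U_t|)^{12(k+2)}(1+s)^{-2}.
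\]
Take $s=T-t-1$, take expectations, and sum over $t<T$. By \eqref{Ubound},
\[
\E V_T^k=\E f_0(V_T)\le f_T(V_0)+C\le V_0^k+C,
\]
with $C$ independent of $T$. Since $|x_t|\le C(V_t+|U_t|)$, the loop is stable.

Now let $\varsigma=-1$ and $|U_0|\le1$. For a large $r$, let $\tau$ be the first
time $t$ at which $|z_t|<r$, or at which $t\ge1$ and
$Y_{t-1}>|z_{t-1}|^{1/8}$. For $s<t<\tau$ we have $|z_s|\le C|z_{s+1}|$, by
\eqref{zrec} and the invertibility of $A$. Then \eqref{Ubound} gives
$|U_t|\le1+C|z_t|^{1/8}$. So every $t<\tau$ is regular if $r$ is large.

We have
\[
\frac1{V_{t+1}}=\frac1{V_t}-\frac{\Delta_t}{V_t^2}
+\frac{\Delta_t^2}{V_t^2V_{t+1}},\qquad
\frac{\Delta_t^2}{V_{t+1}}\le\frac{2\Delta_t^2}{V_t}+\frac{4\Delta_t^4}{V_t^2}
\le CY_t^8 .
\]
The middle inequality follows by separating the cases $V_{t+1}\ge V_t/2$ and
$1\le V_{t+1}<V_t/2$. For large $r$, \eqref{drift} thus yields
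$\E_tV_{t+1}^{-1}\le V_t^{-1}-V_t^{-2}$ on $\{t<\tau\}$. Consequently
\[
\E\sum_{t<\tau}V_t^{-2}\le V_0^{-1},\qquad
\PP(\tau<\infty,\ |z_\tau|<r)\le Cr^2V_0^{-1}.
\]
Moreover, $\PP_t(Y_t>|z_t|^{1/8})\le C|z_t|^{-4}\le CV_t^{-2}$ on $\{t<\tau\}$.
Hence $\PP(\tau<\infty)\le Cr^2/V_0$, which is at most $1/2$ for large $|z_0|$.
On $\{\tau=\infty\}$ the series $\sum_tV_t^{-2}$ converges a.s., so
$|z_t|\to\infty$. Lemma~\ref{lem:01} completes the proof.
\end{proof}

\section{Stability results}\label{sec:res}

Sections~\ref{sec:unst}--\ref{sec:chain} treat the standard scheme on
exponentially unstable plants, conservative plants and chains of integrators.
Section~\ref{sec:scaled} treats the cost-scaled scheme.

\subsection{Exponentially unstable plants}\label{sec:unst}

Here the cost is arbitrary, and Assumption~\ref{as:lin} is not needed.

\begin{theorem}\label{th:unstable}
Let $F(x,u)=Ax+Bu$, and let $y\in\mathbb C^n$ satisfy $y^*A=\mu y^*$ with
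$|\mu|>1$. Assume that $y^*B\ne0$ or $y^*Wy>0$. Then, for all
$J,H,N,\sigma,\lambda$ and every initial condition,
\[
\liminf_{t\to\infty}|\mu|^{-t}|x_t|>0\qquad\text{a.s.}
\]
If $y^*Wy>0$, there are $C$ and $\theta$, depending only on $A,B,W,H,\sigma$,
such that
\begin{equation}\label{exit}
\E\inf\{t:|x_t|>r\}\le CN^\theta\log r\qquad\text{for all }N\ge2,\ r\ge2 .
\end{equation}
\end{theorem}

If $(A,B)$ is stabilizable, then $y^*B\neq0$ holds automatically.

\begin{proof}
Normalize $|y|=1$ and put
\[
\zeta_t=y^*x_t+\sum_{j=0}^{H-1}\mu^{-1-j}y^*B\pi_jU_t,\qquad
\Lambda=\sum_{j=0}^{H-1}\mu^{-j}y^*B\pi_j .
\]
As in \eqref{zrec}, $\zeta_{t+1}=\mu\zeta_t+\Lambda\delta_t+y^*w_t$. The last two
terms are bounded by the i.i.d.\ variables $Z_t=(1+\|\Lambda\|)M_t+|y^*w_t|$.

Let $K_0=4\E Z_0/(|\mu|-1)$. By Markov's inequality,
$\sum_{s\ge0}|\mu|^{-s-1}Z_{t+s}\le K_0/2$ with conditional probability at least
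$1/2$. Hence
\begin{equation}\label{escape}
\PP_t\big(|\zeta_{t+k}|\ge|\mu|^kK_0/2\text{ for all }k\ge0\big)\ge1/2
\qquad\text{on }\{|\zeta_t|\ge K_0\}.
\end{equation}

We claim that $\PP_t(|\zeta_{t+1}|\ge K_0)\ge q$ for some $q>0$, whatever the
state at time $t$. If $y^*Wy>0$, the disturbance $w_t$ is symmetric and
independent of $(\zeta_t,\delta_t)$, so we may take
$q=\frac12\PP(|y^*w_0|\ge K_0)$. Otherwise $y^*w_t=0$ a.s.\ and $\Lambda\ne0$.
Choose $\xi^*$ with $|\Lambda\xi^*|\ge K_0+\|\Lambda\|$. For one of the two
signs, $|\mu\zeta_t\pm\Lambda\xi^*|\ge|\Lambda\xi^*|$. With a fixed positive
probability, all samples lie within distance $1$ of the corresponding point
$\pm\xi^*$. Then so does $\delta_t$, and $|\zeta_{t+1}|\ge K_0$. This proves the
claim.

It follows that $\PP_t(\liminf_s|\mu|^{-s}|\zeta_s|>0)\ge q/2$ for all $t$. By
L\'evy's zero--one law, this event has probability one. Also
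$|x_t|\ge|\zeta_t|-C|U_t|$, and $|U_t|/t\to0$ a.s.\ by \eqref{Ubound}. This gives
the first assertion.

Now let $y^*Wy>0$, and let constants depend only on $A,B,W,H,\sigma$. By
\eqref{mN}, $c(1+\E M_0)\le K_0\le C\sqrt{\log N}$. The Gaussian tail bound gives
$q\ge cN^{-\theta}$. For each $k\ge H$, \eqref{Ubound} and Markov's inequality
give $|U_{t+k}|\le CK_0$ with conditional probability at least $3/4$. Combine
this with \eqref{escape}, taking $k=\lceil C\log r\rceil$. We find
$\PP_t(|x_{t+k}|>r)\ge1/4$ on $\{|\zeta_t|\ge K_0\}$. So in each block of $k+1$
steps the state leaves the ball with conditional probability at least $q/4$,
which proves \eqref{exit}.
\end{proof}

\begin{remark}
The proof uses only that $\delta_t$ lies in the convex hull of the samples and
is chosen before $w_t$ is drawn. It therefore covers adaptive temperatures,
selection of the best sample and averaging of elite samples. By \eqref{exit},
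the number of samples must grow at least like a power of the intended operating
time.
\end{remark}

\subsection{Conservative plants}

The next theorem covers, for instance, single integrators with any number of
axes and undamped oscillators written in energy coordinates.

\begin{theorem}\label{th:cons}
Let Assumption~\ref{as:lin} hold. Let $A$ be orthogonal, and let $Q_k=q_kI$ with
$q_k\ge0$ and $q_H>0$. Then the loop is stable.
\end{theorem}

\begin{proof}
Since $A^\top=A^{-1}$, we have $\pi_jGz=2\bar q_jB^\top A^{j+1}z$, where
$\bar q_j=\sum_{k>j}q_k>0$. Therefore
\[
Az\cdot\Gamma Gz=2\sum_{j=0}^{H-1}\bar q_j|B^\top A^{j+1}z|^2\ge c|z|^2,
\]
because the ranges of the matrices $A^{-j-1}B$ span $\R^n$. In particular, $G$ is
injective. For $V(z)=1+|z|^2$ we have $\Delta_t=2Az_t\cdot\eta_t+|\eta_t|^2$, so
\eqref{incr} holds. At regular times, Lemma~\ref{lem:dir} gives
$\E_t\Delta_t\le-c|z_t|+C|z_t|^{1/2}$. Now apply Lemma~\ref{lem:drift}.
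\end{proof}

\subsection{Chains of integrators}\label{sec:chain}

A chain of $n$ integrators is the single-input plant with
\begin{equation}\label{chain}
Ae_1=e_1,\qquad Ae_k=e_k+e_{k-1}\quad(2\le k\le n),\qquad B=e_n .
\end{equation}
Every controllable single-input pair with $A-I$ nilpotent has this form in a
suitable basis. Put $g_k=Ge_k$ and $\one=(1,\dots,1)\in\R^H$. We assume that
$g_1\neq0$ and define
\begin{equation}\label{ab}
a=\frac{\one\cdot g_1}{|g_1|},\qquad
b=\frac{(\one\cdot g_2)|g_1|^2-(\one\cdot g_1)(g_1\cdot g_2)}{|g_1|^3},\qquad
h(z)=\frac{\one\cdot Gz}{|Gz|}.
\end{equation}
The numbers $a$ and $b$ depend only on the cost. The condition $a>0$ says that a
distant plant at rest is pushed towards the origin.

The last component of $A^{-j}B$ equals $1$ for every $j$. So the last component
of $\eta_t$ satisfies, by Lemma~\ref{lem:dir},
\begin{equation}\label{force}
\big|\E_t\eta_{t,n}+\gamma h(z_t)\big|
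\le C\Big(\frac{1+|U_t|^2}{|Gz_t|}\Big)^{3/4}.
\end{equation}

\begin{theorem}\label{th:double}
Let Assumption~\ref{as:lin} hold for the plant \eqref{chain} with $n=2$, and let
$a>0$. Then the loop is stable if $b>0$, and divergent if $b<0$.
\end{theorem}

\begin{proof}
Since $b\ne0$, the vectors $g_1$ and $g_2$ are linearly independent, so $G$ is
injective. We omit the index $t$ and write $z=(p,v)$. The next state is
$(p+v+\eta_1,v+\eta_2)$. At regular times, \eqref{force} gives
\begin{equation}\label{force2}
\E_t\eta_2=-\gamma h(p,v)+O(\jb z^{-1/2}).
\end{equation}
The function $h(1,\cdot)$ is smooth and bounded, with value $a$ and derivative
$b$ at $0$. For $p\neq0$ we have $h(p,v)=\sgn(p)\,h(1,v/p)$, and hence
\begin{equation}\label{taylor}
h=a\sgn p+O(|v|/|p|),\qquad h=a\sgn p+b\,v/|p|+O(v^2/p^2).
\end{equation}
Put $\varsigma=\sgn b$ and $\kappa=\gamma|b|/4$. We construct a function $V$ for
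Lemma~\ref{lem:drift} from an energy and a corrector. All expectations below are
taken at a regular time.

\emph{The energy.} Let $\mathcal E=v^2/2+\gamma a|p|$. By \eqref{force2}, its
increment satisfies
\[
\E_t\Delta\mathcal E=\gamma\big[a(|p+v|-|p|)-vh\big]
+O\big(1+|v|\jb z^{-1/2}\big).
\]
We claim that
\begin{equation}\label{bracket}
a(|p+v|-|p|)-vh=-b\frac{v^2}{\jb z}+O\Big(1+\frac{v^2\jb v}{\jb z^2}\Big).
\end{equation}
If $|p|\ge\jb v$, then $|p+v|-|p|=v\sgn p$. By \eqref{taylor}, the left-hand side
is $-bv^2/|p|+O(|v|^3/p^2)$. In this region $|p|\ge\jb z/\sqrt2$ and
$|p|^{-1}-\jb z^{-1}=O(\jb v/\jb z^2)$, which gives \eqref{bracket}. If
$|p|<\jb v$, the left-hand side and $v^2/\jb z$ are both $O(|v|)$, while
$v^2\jb v/\jb z^2\ge(|v|-1)/2$. So \eqref{bracket} holds here too.

Using $C|v|\jb z^{-1/2}\le\kappa v^2/\jb z+C'$, we obtain a constant $C_0>0$ such
that
\begin{equation}\label{energy}
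\varsigma\,\E_t\Delta\mathcal E\le-3\kappa\frac{v^2}{\jb z}
+C_0\frac{v^2\jb v}{\jb z^2}+C .
\end{equation}

\emph{The corrector.} Let
\[
s=p/\jb v,\qquad\chi(s)=\kappa\ash s-4C_0\arctan s,\qquad\Psi(p,v)=v\chi(s).
\]
Then $\jb s=\jb z/\jb v$ and $\chi'(s)=\kappa/\jb s-4C_0/\jb s^2$. If
$|s'-s|\le1$, then $\jb s/2\le\jb{s'}\le2\jb s$. Therefore
\begin{equation}\label{shear}
\Psi(p+v,v)-\Psi(p,v)
=\frac{v^2}{\jb v}\int_0^1\chi'\Big(s+\frac{rv}{\jb v}\Big)dr
\le2\kappa\frac{v^2}{\jb z}-C_0\frac{v^2\jb v}{\jb z^2}.
\end{equation}
Next, $\partial_p\Psi=v\chi'(s)/\jb v$ is bounded, and
\[
\partial_v\Psi=\chi(s)-\frac{v^2}{\jb v^2}\,s\chi'(s)=\kappa\ash s+O(1).
\]
The function $(p,v)\mapsto\ash(p/\jb v)$ has a bounded gradient, and it changes
by at most $1$ when $p$ is replaced by $p+v$. It follows that
\begin{equation}\label{kick}
\Psi(p+v+\eta_1,v+\eta_2)-\Psi(p+v,v)=\kappa\,\eta_2\ash s+O(Y^2).
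\end{equation}
We have $|v|\,|\ash s|\le|p|$ and $|\ash s|\le C\log(2+|z|)$. By \eqref{force2}
and the first formula in \eqref{taylor}, the conditional expectation of
\eqref{kick} is thus $-\kappa\gamma a|\ash s|+O(1)$.

\emph{Conclusion.} Since $|\Psi|\le C|v|\log(2+|p|)\le\mathcal E/2+C$, we can
choose $C_1$ so that $V=C_1+\mathcal E+\varsigma\Psi\ge1+\mathcal E/2$. Then $V$
is comparable to $1+v^2+|p|$, and it has the growth required in
Lemma~\ref{lem:drift}. At all times, $|\Delta\mathcal E|\le C\jb vY^2$, the
difference in \eqref{shear} is $O(|v|)$, and \eqref{kick} is $O(V^{1/2}Y^2)$. So
\eqref{incr} holds. Adding \eqref{energy}, \eqref{shear} and the expectation of
\eqref{kick}, we get
\[
\varsigma\,\E_t\Delta V\le-\kappa\frac{v^2}{\jb z}-\kappa\gamma a|\ash s|+C .
\]
If $\jb v\le\jb z^{2/3}$, then $|\ash s|\ge\log\jb s\ge\frac13\log\jb z$.
Otherwise $v^2/\jb z\ge\jb z^{1/3}-1$. Thus \eqref{drift} holds with
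$\Theta(z)=c\log\jb z-C$, and Lemma~\ref{lem:drift} applies.
\end{proof}

\begin{theorem}\label{th:triple}
Let Assumption~\ref{as:lin} hold for the plant \eqref{chain} with $n\ge3$, and
let $a>0$. Then the loop is divergent.
\end{theorem}

\begin{proof}
Put $\alpha=\gamma a$. For $r\ge1$ let $\Pi_r$ be the diagonal matrix with
entries $(\alpha r^{n+1-k})^{-1}$, $k=1,\dots,n$. Let
\[
\mathcal K=\Big\{y\in\R^n:\ 0\le y_1\le1,\ \
\frac1{2\,n!}\le y_k\le2^n\ \ (2\le k\le n-1),\ \ y_n=1\Big\}.
\]
We say that $(z,U)$ is \emph{at level $r$} if $\Pi_rz\in\mathcal K\cup(-\mathcal K)$
and $|U|\le\sqrt r$. The level is determined by the last component of $z$.

Let $\bar T=n2^nn!+1$. Let $\Omega_r$ be the event that, for all $t\le\bar Tr$,
\[
Y_t\le r^{1/4}\qquad\text{and}\qquad
\Big|\sum_{s<t}(\eta_{s,n}-\E_s\eta_{s,n})\Big|\le r^{3/4}.
\]
The inequalities of Markov and Doob give $\PP(\Omega_r)\ge1-Cr^{-1/2}$, uniformly
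in the initial condition.

\emph{Claim.} There is $r_0$ with the following property. Every path in
$\Omega_r$ that starts at a level $r\ge r_0$ reaches a level at least $3r/2$ by
time $\bar Tr$, and it satisfies $|z_t|\ge r$ until then.

Suppose not, and take offending paths along a sequence $r\to\infty$. The
relations that we use are invariant under a change of sign, since $h$ is odd. So
we may assume that $\Pi_rz_0\to y\in\mathcal K$. Put
$X^r(s)=\Pi_rz_{\lfloor rs\rfloor}$. By \eqref{zrec} and the definition of
$\Omega_r$, uniformly for $s\in[0,\bar T]$,
\begin{align*}
X^r_n(s)&=1+\frac1{\alpha r}\sum_{t<\lfloor rs\rfloor}\E_t\eta_{t,n}+o(1),\\
X^r_k(s)&=y_k+\frac1r\sum_{t<\lfloor rs\rfloor}X^r_{k+1}(t/r)+o(1),\qquad k<n .
\end{align*}
Here $|\E_t\eta_{t,n}|\le\E Y_0$. By the Arzel\`a--Ascoli theorem, a subsequence
of $X^r$ converges uniformly to a Lipschitz path $X$ with $X(0)=y$ and
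$X_k'=X_{k+1}$ for $k<n$.

Consider a compact interval on which $X_1\ne0$. There the first component of
$z_t$ is of exact order $r^n$, the others are $O(r^{n-1})$, and
$|U_t|=O(\sqrt r)$. So \eqref{force} gives $\E_t\eta_{t,n}\to-\alpha\sgn X_1$
uniformly. Hence $X_n'=-\sgn X_1$ wherever $X_1\ne0$.

Since $y_1\ge0$ and $y_2>0$, the function $X_1$ is positive just after time $0$.
It therefore coincides with the polynomial
\[
f(s)=\sum_{k=0}^{n-1}y_{k+1}\frac{s^k}{k!}-\frac{s^n}{n!}
\]
up to the first positive zero $T$ of $f$. Since $y_n=1$, we have $T>n\ge3$. The
identity
\begin{equation}\label{zero}
\sum_{k=0}^{n-1}y_{k+1}\frac{T^k}{k!}=\frac{T^n}{n!}
\end{equation}
gives $T\le\bar T-1$. Write $(k)_j=k(k-1)\cdots(k-j+1)$. For $1\le j\le n-1$,
\[
-T^jf^{(j)}(T)=(n)_j\frac{T^n}{n!}-\sum_{k=j}^{n-1}(k)_j\,y_{k+1}\frac{T^k}{k!}.
\]
By \eqref{zero}, the last sum lies between $0$ and $(n-1)_jT^n/n!$. Thus
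\[
T^{n-j}/n!\le-X_{j+1}(T)\le T^{n-j},\qquad\text{and}\qquad-X_n(T)=T-1>2 .
\]

Let $\tilde y(s)$ be the vector with components $-X_k(s)/|X_n(s)|^{n+1-k}$. At
$s=T$ its first component is $0$, its last is $1$, and the others lie in
$[1/n!,(3/2)^n]$. Since $X_1'(T)<0$, there is $s^*$ slightly larger than $T$ at
which $\tilde y(s^*)$ satisfies all the inequalities defining $\mathcal K$
strictly. We may also require that $X_n(s^*)<-2$ and that $(X_1,X_2)$ has no zero
on $[0,s^*]$.

Now take $r$ large and $t^*=\lfloor rs^*\rfloor$. By \eqref{Ubound},
$|U_{t^*}|\le Hr^{1/4}$. By uniform convergence, the path is at the level
$r|X^r_n(s^*)|\ge3r/2$ at time $t^*$, and $|z_t|\ge cr^2\ge r$ for $t\le t^*$.
This contradiction proves the claim.

Apply the claim repeatedly, using the strong Markov property. From a level
$r\ge r_0$ we obtain
\[
\PP(|z_t|\to\infty)\ge1-C\sum_{j\ge0}\big((3/2)^jr\big)^{-1/2},
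\]
which is at least $1/2$ for large $r$. Finally, let $z^*=\Pi_r^{-1}y$, where $r$
is large and $y\in\mathcal K$ satisfies the defining inequalities strictly. Every
state with $|z-z^*|\le1$ and $|U|\le1$ is then at a level at least $r/2$. So
Lemma~\ref{lem:01} applies.
\end{proof}

It remains to find the signs of $a$ and $b$ for the Riccati cost.

\begin{lemma}\label{lem:ric}
For the plant \eqref{chain} with the Riccati cost and $H\ge n$, we have $a>0$. If
$n=2$, we also have $b>0$.
\end{lemma}

\begin{proof}
Write $K=(k_1,\dots,k_n)$. The characteristic polynomial of $A-BK-I$ is
$\zeta^n+k_n\zeta^{n-1}+\dots+k_1$. Its roots have negative real parts, so all
$k_i$ are positive. Hence the numbers $\beta_0=1$ and $\beta_i=KA^{i-1}B$,
$i\ge1$, are positive. Differentiating \eqref{square}, we get
\[
\pi_jGx=2\tilde R\sum_{i=0}^{H-1-j}\beta_i\,KA^{j+i}x .
\]
Put $s_l=\beta_0+\dots+\beta_{l-1}$. Then $\pi_jg_1=2\tilde Rk_1s_{H-j}>0$, and so
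$a>0$.

Let $n=2$. Then $KA^ie_2=k_2+ik_1$ for $i\ge0$. With $l=H-j$, this gives
\[
\pi_jg_2=2\tilde Rk_1s_l\,(H+k_2/k_1-\varrho_l),\qquad
\varrho_l=(s_1+\dots+s_l)/s_l .
\]
Substituting in \eqref{ab} and symmetrizing, we see that $b$ has the sign of
\[
\sum_{l,l'=1}^Hs_ls_{l'}(s_l-s_{l'})(\varrho_l-\varrho_{l'}).
\]
The sequence $s_l$ is strictly increasing. It suffices to show that $\varrho_l$
is strictly increasing too.

By \eqref{dare}, $\tilde Rk_1=P_{12}$ and $\tilde Rk_2^2=Q_{22}+P_{11}+2P_{12}$.
Hence $k_2^2>k_1$. For $l\ge2$ we have $\beta_l=\beta_{l-1}+k_1$, and so
\[
s_l^2-s_{l-1}s_{l+1}=\beta_{l-1}^2-k_1s_{l-1}.
\]
This quantity equals $k_2^2-k_1>0$ for $l=2$, and it increases by
$k_1\beta_{l-1}+k_1^2$ when $l$ increases by one. So it is always positive, and
$s_l/s_{l+1}$ is increasing. Since $\varrho_1=1$ and
$\varrho_{l+1}=1+\varrho_ls_l/s_{l+1}$, induction gives $\varrho_{l+1}>\varrho_l$.
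\end{proof}

Combining Theorem~\ref{th:cons} (for $n=1$), Theorems~\ref{th:double}
and~\ref{th:triple}, and Lemma~\ref{lem:ric}, we obtain the following
classification.

\begin{corollary}\label{cor:chain}
Consider a chain of $n$ integrators with the Riccati cost and $H\ge n$. For all
$N\ge2$, $\sigma>0$, $\lambda>0$ and $W\succeq0$, the standard scheme is stable
if $n\le2$ and divergent if $n\ge3$.
\end{corollary}

\subsection{Stability of the cost-scaled scheme}\label{sec:scaled}

We return to the nonlinear plant \eqref{plant} and use the scheme of
Section~\ref{sec:new}.

\begin{assumption}\label{as:lip}
The functions $F$ and $\sqrt J$ are globally Lipschitz, $J(0,0)=0$, and
$J(x,U)\ge c(|x|^2+|U|^2)$.
\end{assumption}

\begin{assumption}\label{as:mpc}
The function $J(x,\cdot)$ has a minimizer $U^*(x)$, with minimal value $J_*(x)$.
There are $\kappa_1>0$ and $\vartheta\in[0,1)$ such that, for all $x$ and $U$,
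\[
J(x,U)-J_*(x)\ge\kappa_1|U-U^*(x)|^2,\qquad
J_*\big(F(x,\pi_0U^*(x))\big)\le\vartheta^2J_*(x).
\]
\end{assumption}

The second inequality says that exact predictive control is exponentially
stabilizing. Neither assumption requires convexity or differentiability. The
next one is needed only for the result with two samples.

\begin{assumption}\label{as:pl}
The gradient $\nabla_UJ$ exists and is $\kappa_3$-Lipschitz in $U$, and
$|\nabla_UJ|^2\ge\kappa_2(J-J_*)$ for some $\kappa_2>0$.
\end{assumption}

\begin{lemma}\label{lem:inner}
Let Assumptions~\ref{as:lip} and~\ref{as:mpc} hold, and let $\varepsilon\in(0,1]$.
There is $N_0(\varepsilon)\ge2$ such that
\begin{equation}\label{inner}
\kappa_1\,\E_t|U'_t-U^*(x_t)|^2\le\varepsilon J(x_t,U_t)
\end{equation}
holds, for all values of $(x_t,U_t)$, in each of the following cases.
\begin{itemize}
\item[(a)] $L=1$, $\sigma_0=1$, $N\ge N_0(\varepsilon)$ and
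$\lambda_0\le\varepsilon/(2\log N)$.
\item[(b)] Assumption~\ref{as:pl} holds, $N\ge2$ is arbitrary, and
\[
q:=\frac{\varepsilon\gamma_N^2\kappa_2}{12\kappa_3m_N},\qquad
\sigma_0=\frac q{\gamma_N\sqrt{\kappa_2}},\qquad
\lambda_0\le\frac{\varepsilon q}{8\log N},\qquad
L\ge\frac2q\log\frac2\varepsilon .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider one update from $(x,U)$, and take expectations over its samples. Write
$J=J(x,U)$ and $J^i=J(x,U+\xi^i)$. If $J=0$, then $U=U^*(x)$ and $\delta=0$, so
we may assume that $J>0$. The entropy of the weights is at most $\log N$, and
therefore
\begin{equation}\label{laplace}
\sum_i\omega^iJ^i=-\lambda\log\sum_ie^{-J^i/\lambda}
-\lambda\sum_i\omega^i\log\omega^i\le\min_iJ^i+\lambda\log N .
\end{equation}

(a) Write $\xi^i=\sqrt J\,\hat\xi^i$ with standard normal $\hat\xi^i$, and write
$U^*(x)-U=\sqrt J\,y$. Assumption~\ref{as:mpc} gives $|y|\le\kappa_1^{-1/2}$. Put
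$d=\min_i|\hat\xi^i-y|$. Since $\sqrt J$ is Lipschitz and $J_*\le J$, we have
$\min_iJ^i-J_*\le C(d+d^2)J$, with $C$ independent of $N$. Jensen's inequality,
Assumption~\ref{as:mpc} and \eqref{laplace} give
\[
\kappa_1|U+\delta-U^*(x)|^2\le\sum_i\omega^i(J^i-J_*)
\le\big(C(d+d^2)+\lambda_0\log N\big)J .
\]
For each $r>0$ there is $p_r>0$ with $\PP(d>r)\le(1-p_r)^N$ for all such $y$.
Also $d\le|\hat\xi^1|+|y|$. Hence $\E(d+d^2)\to0$ as $N\to\infty$, uniformly in
$y$. This proves (a).

(b) Let $g=\nabla_UJ(x,U)$ and $M=\max_i|\xi^i|$. We have
$|J^i-J-g\cdot\xi^i|\le\kappa_3M^2/2$. Using this twice, together with
\eqref{laplace}, we get
\[
J(x,U+\delta)\le J+g\cdot\delta+\tfrac12\kappa_3M^2
\le J+\min_ig\cdot\xi^i+\lambda\log N+\tfrac32\kappa_3M^2 .
\]
By \eqref{scaling} and Assumption~\ref{as:pl},
\[
\E\min_ig\cdot\xi^i=-\sigma_0\sqrt J\,\gamma_N|g|\le-q(J-J_*).
\]
By the choice of parameters,
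\[
\lambda\log N+\tfrac32\kappa_3\E M^2
=\big(\lambda_0\log N+\tfrac32\kappa_3\sigma_0^2m_N\big)J\le\varepsilon qJ/4 .
\]
Therefore
\[
\E J(x,U+\delta)-J_*\le(1-q/2)(J-J_*)+\varepsilon qJ_*/4 .
\]
Smoothness gives $|g|^2\le2\kappa_3(J-J_*)$, so $\kappa_2\le2\kappa_3$. Thus $q<1$
by \eqref{mN}. After $L$ updates,
\[
\E_tJ(x_t,U'_t)-J_*(x_t)\le e^{-qL/2}J(x_t,U_t)+\varepsilon J_*(x_t)/2
\le\varepsilon J(x_t,U_t).
\]
Assumption~\ref{as:mpc} now gives \eqref{inner}.
\end{proof}

\begin{theorem}\label{th:scaled}
Let Assumptions~\ref{as:lip} and~\ref{as:mpc} hold. There are $\varepsilon>0$ and
$C$, depending only on the constants in these assumptions, with the following
property. If the parameters are chosen as in case (a) or case (b) of
Lemma~\ref{lem:inner}, then for every initial condition and every $t\ge0$,
\[
\big(\E|x_t|^2+\E|U_t|^2\big)^{1/2}
\le C\Big(\frac{1+\vartheta}2\Big)^t(|x_0|+|U_0|)+C\sqrt{\tr W}.
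\]
If $W=0$, then $x_t\to0$ exponentially fast a.s.
\end{theorem}

\begin{proof}
In this proof, constants depend only on those in Assumptions~\ref{as:lip}
and~\ref{as:mpc}. The function $\sqrt{J_*}$ is Lipschitz, as an infimum of
uniformly Lipschitz functions. Also $|x|+|U^*(x)|\le C\sqrt{J_*(x)}$ and
$\sqrt{J(x,U)}\le C(|x|+|U|)$. With $d_t=|U'_t-U^*(x_t)|$, we get
\begin{align*}
\sqrt{J_*(x_{t+1})}&\le\vartheta\sqrt{J_*(x_t)}+C(d_t+|w_t|),\\
\sqrt{J(x_{t+1},U_{t+1})}&\le C(|x_{t+1}|+|U'_t|)
\le C\big(\sqrt{J_*(x_t)}+d_t+|w_t|\big).
\end{align*}
Put $a_t=(\E J_*(x_t))^{1/2}$, $j_t=(\E J(x_t,U_t))^{1/2}$ and
$\bar w=\sqrt{\tr W}$. By \eqref{inner} and Minkowski's inequality, there is
$C_1$ such that
\[
a_{t+1}\le\vartheta a_t+C_1(\sqrt\varepsilon\,j_t+\bar w),\qquad
j_{t+1}\le C_1(a_t+\sqrt\varepsilon\,j_t+\bar w).
\]
Let $\beta=(1-\vartheta)/(2C_1)$, and choose $\varepsilon\le1$ with
$C_1(1+\beta)\sqrt\varepsilon\le\beta/2$. Then
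\[
a_{t+1}+\beta j_{t+1}\le\frac{1+\vartheta}2\,(a_t+\beta j_t)+C\bar w .
\]
Iterating this inequality proves the bound. If $W=0$, the almost sure statement
follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
In case (b) with $N=2$, one time step takes $O(D\kappa_3/\kappa_2)$ simulations
for fixed $\varepsilon$, by \eqref{mN}. The constants $\varepsilon$ and
$\kappa_3/\kappa_2$ may depend badly on $H$, so we do not claim a bound that is
polynomial in the planning horizon.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Both signs of $b$ occur]
Take the double integrator with $H=2$, $R=0$, $Q_1=I$ and
$Q_2=\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$. Then
$g_1=2(3,2)$ and $g_2=2(14,9)$. So $a>0$, and $b$ has the sign of
$23\cdot13-5\cdot60=-1$. By Theorem~\ref{th:double}, the standard scheme diverges
for every $N\ge2$.

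Exact minimization of the same cost gives the feedback $(p,v)\mapsto(p+v,-(p+v)/6)$
for the state, with eigenvalues $5/6$ and $0$. By \eqref{inf}, the loop with
$N=\infty$ is exponentially stable for small $\lambda/\sigma^2$. Thus the limits
$N\to\infty$ and $t\to\infty$ need not commute, even for the double integrator.
\end{example}

\begin{example}[Stabilizable linear plants]
For a stabilizable pair $(A,B)$, the Riccati cost is a positive definite
quadratic form in $(x,U)$. By \eqref{square}, $J_*(x)=x^\top Px$ and
$\pi_0U^*(x)=-Kx$. By \eqref{dare}, $J_*((A-BK)x)\le J_*(x)-x^\top Qx$. So
Assumptions~\ref{as:lip}--\ref{as:pl} hold. The cost-scaled scheme therefore
stabilizes every such plant in the mean-square sense, either with one update and
finitely many samples per step, or with finitely many updates of two samples
each. This includes all the stabilizable plants of Theorems~\ref{th:unstable}
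and~\ref{th:triple}.
\end{example}

\begin{example}[A nonconvex, nonsmooth problem]
Let $F(x,u)=f(x)+u$, where $f$ is any globally Lipschitz map with $f(0)=0$. Let
$J=\sum_{k=0}^H|\varphi_k|^2$, which is in general neither convex nor smooth.
Then $U^*(x)=(-f(x),0,\dots,0)$ and $J_*(x)=|x|^2$. The blocks of $U-U^*(x)$ are
$\varphi_1$ and $\varphi_{k+1}-f(\varphi_k)$ for $1\le k<H$. Hence
$|U-U^*(x)|^2\le C(J-J_*)$, and Assumptions~\ref{as:lip} and~\ref{as:mpc} hold
with $\vartheta=0$. Theorem~\ref{th:scaled} applies in case (a).
\end{example}

\section{Concluding remarks}

We have decided the infinite-time stability of standard MPPI for stabilizable
linear plants with spectral radius different from one, for conservative plants
with an energy cost, and for chains of integrators with the Riccati cost. In each
of these cases either two samples suffice or no finite number does. The moment
bounds for the double integrator are qualitative, since the restoring drift is
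only logarithmic. Scaling the noise by the cost removes the obstruction and,
without process noise, gives convergence to the equilibrium itself.

We have not classified all plants with spectral radius one. In particular, the
borderline case $b=0$ remains open, as does the case of several double
integrators that share one set of weights. It would also be useful to extend
Theorem~\ref{th:scaled} to input constraints and to costs with several
minimizers.

\end{document}
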